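\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\A{{\rm A}} \def\D{{\rm D}} \def\E{{\rm E}}
\def\BB{{\rm B}} \def\FF{{\rm F}}
\def\BMW{{\rm B}} \def\Br{{\rm Br}} \def\KT{{\rm KT}}
\def\Z{{\mathbb Z}} \def\C{{\mathbb C}}
\def\a{\alpha} \def\b{\beta} \def\c{\gamma}
\def\eps{\varepsilon} \def\nod{{\rm nod}}
\def\cB{{\mathcal B}} \def\cE{{\mathcal E}}
\def\ii{\sqrt{-1}\,}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Step}[Thm]{Step}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Defs}[Thm]{Definitions}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}

\title{Tangles of Simply Laced Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each simply laced Coxeter diagram $M$, tangles of type $M$ are defined,
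and their Kauffman skein algebra is shown to be the Birman--Murakami--Wenzl
algebra of type $M$. For $\E_6$, $\E_7$, $\E_8$ this supplies the tangle
interpretation left open by Cohen and Wales. The theorem also covers all
diagrams of infinite type. If $M$ is spherical, a tangle is a one-parameter
family of plane curves in the versal deformation of the simple singularity of
type $M$, and its cups and caps are the jumps of the delta invariant. We also
determine the equigeneric strata of this deformation. Each component is the
product of an affine space and the regular orbit space of a smaller Weyl
group. For $\E_n$, these are the Weyl groups whose Hecke algebras occur in the
cell structure of the Birman--Murakami--Wenzl algebra.
\end{abstract}

\maketitle

{\sc keywords:} Artin group, Birman--Murakami--Wenzl algebra, Coxeter group,
Kauffman polynomial, Severi stratum, simple singularity, tangle

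\medskip
{\sc AMS Mathematics Subject Classification:}
14B07, 20F36, 20F55, 32S30, 57K14

\section{Introduction}\label{intro}

The algebras of Birman, Wenzl, and Murakami \cite{BW,Mur} were designed to
account for Kauffman's link polynomial \cite{Kau}. Morton and Wassermann
\cite{MW} proved that they are the algebras of tangles modulo Kauffman's skein
relations. Cohen, Gijsbers, and Wales \cite{CGW} attached such an algebra, the
BMW algebra $\BMW(M)$, to every simply laced Coxeter diagram $M$. For $M=\D_n$
they realized it by tangles around a pole of order two \cite{CGWtangle},
extending Allcock's pictures of braids \cite{All}. A related realization by
tangles in a solid torus is due to Goodman and Hauschild \cite{GH}. Cohen and
Wales \cite{CW} determined the structure of $\BMW(\E_n)$ for $n=6,7,8$, and
noted that no interpretation by tangles was known for these types. We give
one here. Its definition and proof are the same for all simply laced diagrams,
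spherical or not.

Let $M$ be a finite graph with nodes $1,\ldots,n$, and write $i\sim j$ for
adjacency. Put
$$R=\Z[\delta^{\pm1},l^{\pm1},m]/\big(m(1-\delta)-(l-l^{-1})\big).$$
The $R$-algebra $\BMW(M)$ has generators $g_i^{\pm1}$ and $e_i$ and the
relations of Table \ref{BMWTable}. Remark \ref{rm:pres} shows that this is the
algebra of \cite{CW}.

\begin{table}[ht]
\begin{tabular}{|l|ll|}
\hline
for each $i$ & (B1) & $g_i-g_i^{-1}=m(e_i-1)$\\
 & (B2) & $e_ig_i=g_ie_i=l^{-1}e_i$\\
 & (B3) & $e_i^2=\delta e_i$\\
\hline
for $i\ne j$, $i\not\sim j$ & (B4) & $g_ig_j=g_jg_i$\\
 & (B5) & $e_ig_j=g_je_i$\\
 & (B6) & $e_ie_j=e_je_i$\\
\hline
for $i\sim j$ & (B7) & $g_ig_jg_i=g_jg_ig_j$\\
 & (B8) & $e_ig_jg_i=e_ie_j=g_jg_ie_j$\\
 & (B9) & $e_ie_je_i=e_i$\\
\hline
\end{tabular}
\smallskip
\caption{Defining relations of $\BMW(M)$}\label{BMWTable}
\end{table}

A braid of type $M$ is a loop in the regular part $X_0$ of the complexified
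orbit space $X$ of the Coxeter group $W$ of type $M$. We partition $X$ into
strata $X_0,X_1,\ldots$ according to a number called the depth. A tangle is a
path in $X$ that changes stratum finitely often, each time by a standard move
called a cup or a cap. For $M=\A_{n-1}$, such a path is the movie of horizontal
slices of an ordinary tangle, and $X_k$ records the slices with $n-2k$ points.
Isotopy and the three Kauffman relations make sense for every $M$. They define
an algebra $\KT(M)$.

\begin{Thm}\label{th:main}
For each simply laced Coxeter diagram $M$, the BMW algebra $\BMW(M)$ is
isomorphic to the Kauffman tangle algebra $\KT(M)$.
\end{Thm}

If $M$ is of type $\A_n$, $\D_n$, or $\E_n$, then $X$ is the base of the versal
deformation of the plane curve singularity of type $M$, and $X_k$ is the locus
of curves with total delta invariant $k$. These loci are called equigeneric or
Severi strata. Their local geometry was studied by Teissier \cite{Tei} and by
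Diaz and Harris \cite{DH}; see \cite{CMS} for more recent work. The second
theorem describes them globally. By a {\em coclique} we mean a set of pairwise
non-adjacent nodes. Two cocliques are conjugate if the parabolic subgroups
they generate are.

\begin{Thm}\label{th:strata}
Let $M$ be spherical.
\begin{enumerate}[(i)]
\item The connected components of $X_k$ correspond bijectively to the
conjugacy classes of cocliques $Y$ of $M$ of size $k$.
\item The component of $Y$ is homeomorphic to $\C^r\times X_0(M_Y)$, where
$r\ge0$ and $X_0(M_Y)$ is the regular orbit space for a spherical simply laced
diagram $M_Y$. In particular, it is a $K(\pi,1)$ for the Artin group of type
$M_Y$.
\item For $M=\E_n$, the diagram $M_Y$ is the one so named in
\cite[Table 3]{CW}.
\end{enumerate}
\end{Thm}

In \cite{CFW,CW}, the diagrams $M_Y$ are read off from the maximal elements of
certain posets of sets of orthogonal roots. By Theorem \ref{th:strata} they
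describe the braiding that is still possible after $|Y|$ caps. At maximal depth
none is left, and this yields a Kauffman polynomial in each spherical type.

\begin{Cor}\label{cor:kauffman}
Let $M$ be connected and spherical, and let $x$ be a nodal point of maximal
depth. Modulo the skein relations, each tangle from $x$ to $x$ is a unique
$R$-multiple of the constant tangle.
\end{Cor}

Theorem \ref{th:main} and parts (i) and (ii) of Theorem \ref{th:strata} use
neither computer calculations nor the results of \cite{CW}. The corollary uses
the freeness theorem of \cite{CW}. Several ingredients have earlier sources.
Our elementary paths lift the generators of the Brink--Howlett groupoid
\cite{BH}. The walls of types $1$, $2$, $3$ below are the divisors of cusps,
tacnodes, and triple points familiar from \cite{DH}. The passage to a quotient
of a reflection group in Section \ref{sec:strata} is a case of a construction
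studied by Bessis, Bonnaf\'e, and Rouquier \cite{BBR}.

Section \ref{sec:details} contains the definitions and a sharper form of
Theorem \ref{th:main}. In Section \ref{sec:cells} we study paths inside a
single stratum. Theorem \ref{th:main} is proved in Section \ref{sec:iso}, and
Theorem \ref{th:strata} in Section \ref{sec:strata}. Section
\ref{sec:conclusion} deals with framings, with Corollary \ref{cor:kauffman},
and with the limits of the model.

\section{Detailed statements}\label{sec:details}

Let $V$ be the real vector space with basis $\a_1,\ldots,\a_n$ and with the
symmetric form for which $(\a_i,\a_j)$ is $2$ if $i=j$, is $-1$ if $i\sim j$,
and is $0$ otherwise. Let $\Phi\subset V$ be the root system of $W$. For
$\a\in\Phi$ put $\a^\vee=(\a,\cdot)\in V^*$. Let $C\subset V^*$ be the closed
fundamental chamber and let $U$ be the interior of the Tits cone $WC$. We put
$$\Omega=U+\ii V^*,\qquad X=\Omega/W,$$
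and write $[z]$ for the image of $z\in\Omega$ in $X$. If $M$ is spherical, then
$\Omega=\C^n$.

We use the following standard facts; see \cite{Bou,vdL}. The set $U$ is
convex. A point $p\in C$ lies in $U$ if and only if $\{i\mid\a_i(p)=0\}$ is
spherical. The group $W$ acts properly discontinuously on $\Omega$. For
$z\in\Omega$, the set
$$\Phi_z=\{\a\in\Phi\mid\a(z)=0\}$$
is a finite parabolic subsystem, that is, it is conjugate to the subsystem
$\Phi_J$ spanned by a spherical set $J$ of nodes. Its Weyl group is the
stabilizer $W_z$ of $z$.

\begin{Defs}\label{df:depth}
The {\em depth} $d(z)$ is the largest size of a coclique in the Dynkin diagram
of $\Phi_z$. We put $X_k=\{[z]\mid d(z)=k\}$. A {\em double point} of $z$ is an
irreducible component $\{\pm\a\}$ of $\Phi_z$ of type $\A_1$. We call $z$ and
$[z]$ {\em nodal} if all components of $\Phi_z$ are double points. We write
$$X_k^{\nod}\subseteq X_k^{\A}\subseteq X_k$$
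for the set of nodal points of $X_k$ and for the set of points at which all
components of $\Phi_z$ are of type $\A$. A {\em level path} is a path in some
$X_k^{\A}$ with nodal end points. A {\em nodal path} is a path in some
$X_k^{\nod}$.
\end{Defs}

Components of types $\D$ and $\E$ are excluded from level paths only in order
to fix the framing; see Proposition \ref{prop:framing}.

Paths are composed from left to right. Reparametrizations and constant pieces
are ignored. In each construction near a point $z$, the number $\eps>0$ is so
small that no root outside $\Phi_z$ vanishes on the convex hull of the points
involved.

\begin{Defs}\label{df:tangle}
Let $z$ be nodal of depth $k$ and let $\pm\a$ be a double point of $z$. For
small $\lambda\in\C\setminus\{0\}$, the point
$[z+\lambda\a^\vee]=[z-\lambda\a^\vee]$ is nodal of depth $k-1$. The {\em cup}
$u_\a$ and the {\em crossing} $\sigma_\a$ are the paths
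$$u_\a(t)=[z+t\eps\a^\vee],\qquad
\sigma_\a(t)=[z+e^{\pi\ii t}\eps\a^\vee]\qquad(0\le t\le1).$$
The {\em cap} $c_\a$ is the reverse of $u_\a$. Note that $\sigma_\a$ is a level
loop. A {\em tangle of type $M$} is a path in $X$ composed of finitely many
level paths, cups, and caps.
\end{Defs}

\begin{Def}\label{df:isotopy}
{\em Isotopy} is the equivalence relation on tangles generated by the following
replacements of subpaths, and by the same replacements for the reversed paths.
\begin{enumerate}[({I}1)]
\item {\em Homotopy.} A level path may be deformed in $X_k^{\A}$ with fixed end
points.
\item {\em Transport.} Let $\c=[z_t]$ be a nodal path, let $\pm\a$ be a double
point of all $z_t$, and put $\c'=[z_t+\eps\a^\vee]$. Then $\c u_\a$ is isotopic
to $u_\a\c'$.
\item {\em Exchange.} Let $\pm\a$ and $\pm\b$ be distinct double points of a
nodal point $z$. The sides of the square $[z+s\a^\vee+t\b^\vee]$, where
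$0\le s,t\le\eps$, are cups or caps. The two paths along the boundary from any
corner to the opposite corner are isotopic.
\item {\em Cancellation.} Let $\Phi_z$ consist of double points and one
component $\A_2$, with simple roots $\a,\b$ and fundamental coweights
$\omega_\a,\omega_\b$ in the span of $\a^\vee,\b^\vee$. Consider the sector
$z+s\omega_\a+t\omega_\b$ $(s,t\ge0)$. The level path from
$[z+\eps\omega_\a]$ to $[z+\eps\omega_\b]$ along its boundary is isotopic to
the path across the sector that consists of $u_\b$, a straight segment, and
$c_\a$.
\end{enumerate}
\end{Def}

\begin{Def}\label{df:KT}
The {\em skein category} has the nodal points as objects. Its morphisms are the
$R$-linear combinations of isotopy classes of tangles, modulo the ideal
generated by the Kauffman relations
$$\begin{array}{ll}
{\rm(K1)}&\sigma_\a-\sigma_\a^{-1}=m(c_\a u_\a-1),\\
{\rm(K2)}&\sigma_\a c_\a=l^{-1}c_\a,\quad u_\a\sigma_\a=l^{-1}u_\a,\\
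{\rm(K3)}&u_\a c_\a=\delta,
\end{array}$$
for all nodal points and all their double points. The algebra $\KT(M)$ is the
endomorphism algebra of a point in the interior of $C$.
\end{Def}

\begin{Ex}\label{ex:A}
For $M=\A_{n-1}$, a point of $X$ is a multiset of $n$ complex numbers with sum
zero. A number of multiplicity $\mu$ contributes $\A_{\mu-1}$ to $\Phi_z$, and
hence $\lfloor\mu/2\rfloor$ to the depth. So, on $X_k$, there are exactly
$n-2k$ numbers of odd multiplicity, and they move continuously. Along a tangle
of type $M$ they trace an ordinary tangle in $\C\times[0,1]$. Cups, caps, and
crossings have their usual meaning. Move (I3) exchanges the heights of two
critical points, (I4) straightens a zigzag, and (K1)--(K3) are the relations
of \cite{Kau,MW}.
\end{Ex}

\begin{Ex}\label{ex:curves}
Let $M$ be connected and spherical. Then $X$ is the base of the miniversal
deformation of the simple plane curve singularity of type $M$. The singular
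points of the curve over $[z]$ have the types of the components of $\Phi_z$;
see \cite{Slo} for the stably equivalent surfaces. The singularities $\A_n$,
$\D_n$, $\E_6$, $\E_7$, $\E_8$ have delta invariants
$$\lceil n/2\rceil,\quad\lfloor n/2\rfloor+1,\quad3,\quad4,\quad4.$$
These are also the largest sizes of cocliques in their diagrams. Thus the depth
is the total delta invariant. For instance, a tangle of type $\E_6$ is a movie
of curves
$$y^3+(a_2x^2+a_1x+a_0)y+x^4+b_2x^2+b_1x+b_0=0$$
whose geometric genus is constant, except that it drops by one at a cap and
rises by one at a cup. In Example \ref{ex:A} the curves are hyperelliptic, and
the strands are the branch points of their normalizations.
\end{Ex}

We now describe the isomorphism of Theorem \ref{th:main}. For a coclique $Y$
put
\begin{eqnarray*}
F_Y&=&\{z\in\Omega\mid\a_i(z)=0\mbox{ for all }i\in Y\},\\
P_Y&=&\{z\in F_Y\mid{\rm Re}\,\a_j(z)>0\mbox{ for all }j\notin Y\}.
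\end{eqnarray*}
The {\em cell} $P_Y$ is convex and consists of nodal points of depth $|Y|$. So
we treat it as a single base point. For $i\in Y$, the cup $u_i=u_{\a_i}$ runs
from $P_Y$ to $P_{Y\setminus\{i\}}$. By (I2), it does not depend on the chosen
point of $P_Y$. We write $c_i$ for its reverse. Let $c_Y$ be the product of the
caps $c_i$ $(i\in Y)$ from $P_\emptyset$ to $P_Y$, and let $u_Y$ be its reverse.
By (I3), the order of the factors is irrelevant.

In $\KT(M)$ we have the elements $G_i=\sigma_{\a_i}$ and $E_i=c_iu_i$, formed
at a point of $P_{\{i\}}$. In $\BMW(M)$ we put $e_Y=\prod_{i\in Y}e_i$.

\begin{Thm}\label{th:iso}
The assignments $g_i\mapsto G_i$ and $e_i\mapsto E_i$ define an isomorphism
$\varphi:\BMW(M)\to\KT(M)$. For cocliques $Y$ and $Z$, the map
$\tau\mapsto\varphi^{-1}(c_Y\tau u_Z)$ is an isomorphism from the $R$-module of
morphisms from $P_Y$ to $P_Z$ onto $e_Y\BMW(M)e_Z$.
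\end{Thm}

\begin{Prop}\label{prop:framing}
If two level paths are homotopic in $X_k$ with fixed end points, then they
agree in the skein category up to a power of $l$.
\end{Prop}

\begin{Remark}\label{rm:pres}
The relations of Table \ref{BMWTable} are equivalent to those of
\cite[Table 1]{CW}. In the presence of (B2), the relation (RSrr) there says
that $g_i$ has inverse $g_i+m-me_i$, which is (B1). Four relations of that
table are not listed here. One is $e_ig_je_i=le_i$, which follows from
$e_ig_je_i=e_ie_jg_i^{-1}e_i$. For the others, note that (B8) gives
$$g_j^{-1}e_ie_j=g_ie_j,\qquad e_je_ig_j^{-1}=e_jg_i,\qquad
g_j^{-1}e_ig_j=g_ie_jg_i^{-1}.$$
Eliminating the inverses by (B1) turns the first two into (HNree) and (HNeer).
With their help, the third becomes (HNrer).
\end{Remark}

\section{Cells and walls}\label{sec:cells}

In this section we find generators for the paths within a stratum. We start
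with a combinatorial fact.

Let $Y$ be a coclique of a graph. A node outside $Y$ is {\em free} if it has no
neighbor in $Y$. If $j\notin Y$ has exactly one neighbor $i$ in $Y$, then
replacing $i$ by $j$ gives another coclique. We call this a {\em slide}. In a
Dynkin diagram, the product $r_ir_j$ of simple reflections maps $\a_i$ to
$\a_j$ and fixes the other simple roots of $Y$. So slides lead to conjugate
cocliques.

\begin{Lm}\label{lm:forest}
Each forest $T$ has a coclique $Y_T$ of largest size with the following
property. Each coclique of $T$ can be moved by slides either to $Y_T$ or to a
coclique with a free node.
\end{Lm}

\begin{proof}
Choose a root in each component of $T$. Define $Y_T$ recursively from the
leaves: a node belongs to $Y_T$ if and only if none of its children does. Pair
each node outside $Y_T$ with one of its children in $Y_T$. This partitions the
nodes into $|Y_T|$ sets, each an edge or a single node. Hence no coclique is
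larger than $Y_T$.

Given a coclique, apply slides from a parent to a child for as long as
possible. This process stops, say at $Z$. Suppose $Z$ has no free node. Then
each $j\notin Z$ has a child in $Z$, for otherwise its parent would be its only
neighbor in $Z$ and another slide would be possible. No node of $Z$ has a child
in $Z$. Therefore $Z=Y_T$.
\end{proof}

Fix a coclique $Y$ of $M$ and put $k=|Y|$. For $z\in F_Y$, the simple system of
$\Phi_z\cap\Phi^+$ contains the $\a_i$ $(i\in Y)$. So $Y$ is also a coclique of
the diagram of $\Phi_z$.

A {\em wall} of $F_Y$ is a nonempty proper subset of $F_Y$ defined by the
vanishing of a root. The roots vanishing on a wall form a finite system whose
simple roots are the $\a_i$ $(i\in Y)$ and one more root $\b$. The {\em type}
of the wall is the number of $i\in Y$ with $(\a_i,\b)\ne0$. It equals $0$, $1$,
$2$, or $3$, and the component of $\b$ is $\A_1$, $\A_2$, $\A_3$, or $\D_4$,
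respectively.

\begin{Cor}\label{cor:local}
Let $z\in F_Y$.
\begin{enumerate}[(i)]
\item We have $d(z)\ge k$, with equality if and only if $z$ lies on no wall of
type $0$.
\item If $d(z)=k$, then all parabolic subsystems of $\Phi_z$ of type $\A_1^k$
are conjugate under $W_z$.
\item Let $d(z)=k$, let $D$ be a small $W_z$-invariant ball with center $z$, and
put $N=(D/W_z)\cap X_k$. Then $N$ is contractible, and $N\cap X_k^{\nod}$ is
path connected and dense in $N$.
\end{enumerate}
\end{Cor}

\begin{proof}
Apply Lemma \ref{lm:forest} to the diagram $T$ of $\Phi_z$. If slides take $Y$
to a coclique with a free node, then conjugating back by $W_z$ gives a wall of
type $0$ through $z$. Otherwise $k=|Y_T|=d(z)$. Conversely, a wall of type $0$
through $z$ gives a parabolic subsystem $\A_1^{k+1}$ of $\Phi_z$, so $d(z)>k$.
This proves (i).

A coclique of largest size has no free node, so it is conjugate to $Y_T$. This
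proves (ii).

For $z'\in D$, the system $\Phi_{z'}$ is parabolic in $\Phi_z$. Hence
$d(z')\le k$, and, by (ii), $N$ is the image of $D\cap F_Y$. It contracts
radially to $[z]$. Its nodal part is the image of the complement of the walls
in $D\cap F_Y$, which is path connected and dense. This proves (iii).
\end{proof}

\begin{Def}\label{df:elementary}
Let $j\notin Y$ be such that $J=Y\cup\{j\}$ is spherical. Choose $p\in C$ with
$\Phi_p=\Phi_J$. Let $\omega$ be the element of the span of the $\a_i^\vee$
$(i\in J)$ with $\a_j(\omega)=1$ and $\a_i(\omega)=0$ for $i\in Y$. The
{\em elementary path} $s_{Y,j}$ is the nodal path
$$s_{Y,j}(t)=[p+e^{\pi\ii t}\eps\omega]\qquad(0\le t\le1).$$
Its {\em type} is the number of neighbors of $j$ in $Y$.
\end{Def}

This path starts in $P_Y$. By applying the longest element $w_J$ of the
parabolic subgroup $W_J$, we see that it ends in $P_{Y'}$, where $Y'$ is the
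image of $Y$ under the opposition involution of $J$. For type $1$, the coclique
$Y'$ arises from $Y$ by a slide. For the other types, $Y'=Y$.

\begin{Lm}\label{lm:generate}
Each nodal point is joined to a cell by a nodal path. Each level path is
homotopic in $X_k^{\A}$ to a nodal path. Each nodal path between cells is
homotopic in $X_k^{\nod}$ to a product of elementary paths and their inverses.
\end{Lm}

\begin{proof}
A nodal point is the image of a point of some $F_Y$ lying on no wall. The
complement of the walls in $F_Y$ is connected and contains $P_Y$. This gives
the first assertion.

For the second, cover the path by finitely many sets $N$ as in Corollary
\ref{cor:local}(iii). They lie in $X_k^{\A}$, because subsystems of systems of
type $\A$ have components of type $\A$. Subdivide the path accordingly, move
the division points to nodal points, and replace each piece by a nodal path in
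the same $N$.

For the third, lift the path to the complement of the walls in $F_Y$. After a
small deformation, its real part meets the real walls finitely often,
transversally, and one at a time. These real walls cut $F_Y\cap U$ into facets
of the Coxeter complex. So, between two crossings, the path stays in a
$W$-translate of a cell. At a crossing, the imaginary part of the equation of
the wall is nonzero, and its sign determines the crossing up to homotopy. Hence
each crossing is homotopic to a $W$-translate of
$p+e^{\pm\pi\ii t}\eps\omega$ for data as in Definition \ref{df:elementary}.
The plus sign gives an elementary path. With the minus sign, the reversed path
is $p+e^{\pi\ii t}\eps(-\omega)$, whose image under $w_J$ is elementary.
\end{proof}

By the theorem of Brieskorn \cite{Bri} and van der Lek \cite{vdL}, the group
$\pi_1(X_0,P_\emptyset)$ is the Artin group $A(M)$, with standard generators
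$s_{\emptyset,i}=\sigma_{\a_i}$. By (B4) and (B7), there is a homomorphism from
$A(M)$ to the group of units of $\BMW(M)$ sending $\sigma_{\a_i}$ to $g_i$. We
use the same notation for elements of $A(M)$ and their images.

For a nodal point $z$, put $z^+=z+\eta\sum\a^\vee$, where the sum has one term
for each double point $\pm\a$, and $\eta>0$ is sufficiently small. The point
$[z^+]$ lies in $X_0$ and depends only on $[z]$ and $\eta$. So each nodal path
$\c$ has a {\em push-off} $\c^+$ in $X_0$. Points of cells are pushed into
$P_\emptyset$. Therefore a nodal path between cells determines an element
$\c^+$ of $A(M)$, compatibly with homotopy and composition.

\begin{Lm}\label{lm:push}
Let $q$ be the product of the $g_i$ over the neighbors $i$ of $j$ in $Y$.
According as the type of $s_{Y,j}$ is $0$, $1$, $2$, or $3$, we have
$$s_{Y,j}^+=g_j,\qquad g_jq,\qquad g_jqg_j,\qquad g_jqg_jqg_j.$$
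For the types $1$, $2$, $3$, respectively, we have in $\BMW(M)$
$$e_Ys_{Y,j}^+=e_Ye_j,\qquad e_Y,\qquad l^{-1}e_Y.$$
\end{Lm}

\begin{proof}
The push-off is the image of
$p+e^{\pi\ii t}\eps\omega+\eta\sum_{i\in Y}\a_i^\vee$. Let $\b$ be a positive
root of $\Phi_J$ other than the $\a_i$ $(i\in Y)$. Its value along this path is
a positive multiple of $e^{\pi\ii t}$ plus a small real constant. So its real
part changes sign once, and does so while its imaginary part is positive. All
other positive roots keep a positive real part. Hence $s_{Y,j}^+$ is the
positive lift of a reduced expression for $w_Yw_J$. This gives the first list.

The formula for type $1$ is (B8). If $a$ and $b$ are non-adjacent neighbors of
$j$, then (B8) and (B9) give
\begin{equation}\label{eq:tacnode}
e_ae_b\,g_jg_ag_bg_j=e_be_ae_jg_bg_j=e_ae_be_je_b=e_ae_b.
\end{equation}
This settles type $2$. For type $3$, let $a,b,c$ be the three neighbors. By
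(\ref{eq:tacnode}), (B7), and (B2),
\begin{eqnarray*}
e_Y\,g_jg_ag_bg_c\,g_jg_ag_bg_c\,g_j
&=&e_Y\,(g_j^{-1}g_cg_j)\,g_ag_bg_cg_j\\
&=&e_Y\,(g_cg_jg_c^{-1})\,g_ag_bg_cg_j\\
&=&l^{-1}e_Y\,g_jg_ag_bg_j\ =\ l^{-1}e_Y.
\end{eqnarray*}
\end{proof}

\begin{Lm}\label{lm:conj}
Let $\c$ be a nodal path from $P_Y$ to $P_Z$ that carries the double point
$\pm\a_i$ to the double point $\pm\a_h$. Then $e_i\c^+=\c^+e_h$ in $\BMW(M)$.
\end{Lm}

\begin{proof}
Push $\c$ off in the directions of all the other double points. This gives a
nodal path from $P_{\{i\}}$ to $P_{\{h\}}$ with the same push-off as $\c$. So
we may assume $|Y|=1$. By Lemma \ref{lm:generate}, we may also assume that $\c$
is elementary. Then its type is $0$ or $1$, and the assertion is (B5) or (B8).
\end{proof}

\section{The tangle algebra}\label{sec:iso}

This section contains the proof of Theorem \ref{th:iso}, and hence of Theorem
\ref{th:main}. We write $B=\BMW(M)$. We first show that $\varphi$ exists and is
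surjective. Then we let tangles act on the left ideals $Be_Y$, which produces a
left inverse of $\varphi$.

\begin{Step}\label{st:rels}
The elements $G_i$ and $E_i$ satisfy {\rm(B1)--(B9)}. Moreover,
$c_Yu_Y=\prod_{i\in Y}E_i$ and $u_Yc_Y=\delta^{|Y|}$ for each coclique $Y$.
\end{Step}

\begin{proof}
Relations (B1)--(B3) follow from (K1)--(K3). Relations (B4) and (B7) hold in
$\pi_1(X_0)$, and so follow from (I1). Repeated use of (I3) moves all caps in
$\prod_{i\in Y}E_i$ to the left. The result is $c_Yu_Y$, whatever the order of
the factors. This gives (B6). The formula for $u_Yc_Y$ follows from (K3).

Let $j\ne i$ and $s=s_{\{i\},j}$. If $i\not\sim j$, then (I2) and Lemma
\ref{lm:push} give
$$G_jE_i=c_i\,s\,u_i=E_iG_j,$$
which is (B5).

Suppose $i\sim j$. The half disc bounded by $s$ lies in $X_1^{\A}$, so $s$ is
homotopic to the diameter from $[p+\eps\omega]$ to $[p-\eps\omega]$. This
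diameter is the level path $v$ along the boundary of the sector in (I4). Thus
$$u_ic_j=v=s,\qquad u_jc_i=v^{-1}.$$
By (I2) and Lemma \ref{lm:push}, the tangle $E_iE_j=c_i\,s\,u_j$ equals both
$G_jG_iE_j$ and $E_iG_jG_i$. Finally, $E_iE_jE_i=c_i\,vv^{-1}u_i=E_i$.
\end{proof}

\begin{Step}\label{st:onto}
The homomorphism $\varphi$ is surjective.
\end{Step}

\begin{proof}
By Lemma \ref{lm:generate}, (I1), and (I2), each tangle from $P_\emptyset$ to
itself is isotopic to a product of tangles $\tau$ between cells, each of which
is a nodal path, a cap $c_j$, or a cup $u_j$. At each intermediate cell $P_Y$,
insert $\delta^{-|Y|}u_Yc_Y=1$. It then suffices to show that $c_Y\tau u_Z$
lies in the image of $\varphi$ for each such $\tau$ from $P_Y$ to $P_Z$.

If $\tau$ is a cap, this product is $c_Zu_Z=\varphi(e_Z)$. If $\tau$ is a cup,
it is $\varphi(e_Y)$. If $\tau$ is a nodal path, then $c_Y\tau=\tau^+c_Z$ by
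(I2), and the product is $\varphi(\tau^+e_Z)$.
\end{proof}

Let $\cB$ be the local system of left $B$-modules on $X_0$ whose fiber over
$P_\emptyset$ is $B$ and whose monodromy is right multiplication by $A(M)$. All
maps between fibers are written on the right. For a nodal point $x=[z]$, put
$\cB_x=\cB_{[z^+]}$. The fibers for different small values of $\eta$ are
identified by parallel transport. A nodal path $\c$ acts on these modules
through $\c^+$.

Let $\pm\a$ be a double point of $x$. Choose a nodal path from $x$ to a cell,
and let it carry $\pm\a$ to $\pm\a_i$. Transporting right multiplication by
$e_i$ back along this path gives an endomorphism $e_\a$ of $\cB_x$. By Lemma
\ref{lm:conj}, it does not depend on the path. In particular, the $e_\a$ are
preserved by transport along nodal paths.

If $x'$ is the end point of the cup $u_\a$ at $x$, then we identify $\cB_{x'}$
with $\cB_x$ by transport parallel to the cup. The crossing $\sigma_\a$ then
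acts on $\cB_x$. Transport to a cell shows the following.
\begin{enumerate}[(a)]
\item The maps $\sigma_\a$ and $e_\a$ satisfy (B1)--(B3) in place of $g_i$ and
$e_i$.
\item For any other double point $\pm\b$ of $x$, the map $e_\b$ commutes with
$e_\a$ and $\sigma_\a$, and it is the same at $x$ and at $x'$.
\end{enumerate}
Consequently, the submodules
$$\cE_x=\cB_x\prod e_\a,$$
with one factor for each double point of $x$, form a local system $\cE$ on each
$X_k^{\nod}$. Its fiber over $P_Y$ is $Be_Y$.

\begin{Step}\label{st:extend}
The local system $\cE$ extends to $X_k^{\A}$.
\end{Step}

\begin{proof}
Let $[z]\in X_k^{\A}$, and take $N$ as in Corollary \ref{cor:local}(iii). We
show that each loop in $N\cap X_k^{\nod}$ acts trivially on $\cE$.

We may assume $\Phi_z=\Phi_J$, where $J$ is a disjoint union of paths. The set
of points of $\Omega$ with root system $\Phi_J$ is connected, and it contains a
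point $p\in C$. Shrink the loop and translate it along a path from $z$ to $p$
in this set. This is a free homotopy in $X_k^{\nod}$, so we may assume $z=p$.

The proof of Lemma \ref{lm:generate}, carried out in a ball around $p$, writes
the loop as a product of paths $s_{Y,j}^{\pm1}$ with $Y\cup\{j\}\subseteq J$.
Here $Y$ is a coclique of largest size in $J$. So only the types $1$ and $2$
occur. By Lemma \ref{lm:push}, the paths of type $2$ act trivially on $Be_Y$,
and a slide from $i$ to $j$ acts by right multiplication with $e_j$. By (B9),
opposite slides act by mutually inverse maps. By (B6), slides in different
components of $J$ commute.

A path with an odd number of nodes has only one coclique of largest size. A
path with $2r$ nodes has $r+1$ of them, and slides join these in a linear chain.
In both cases there is no cycle of slides. Hence each closed sequence of slides
acts trivially, as required.

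The sets $N$ form a basis of the topology of $X_k^{\A}$. The nodal part of each
is nonempty and connected, and $\cE$ is constant on it. Therefore the direct
image of $\cE$ on $X_k^{\A}$ is locally constant.
\end{proof}

We can now let each tangle act. A level path acts by parallel transport in
$\cE$. A cup $u_\a$ from $x$ to $x'$ acts by the inclusion
$\cE_x\subseteq\cE_{x'}$. The cap $c_\a$ acts by $e_\a:\cE_{x'}\to\cE_x$. A
change of $\eps$ in a cup or cap is compensated by transport along the adjacent
level path. So each tangle from $x$ to $y$ determines a $B$-linear map
$\cE_x\to\cE_y$.

\begin{Step}\label{st:functor}
This map is invariant under isotopy and respects {\rm(K1)--(K3)}.
\end{Step}

\begin{proof}
Invariance under (I1) follows from Step \ref{st:extend}. In (I2), the paths
$\c$ and $\c'$ have homotopic push-offs, and transport preserves $e_\a$. This
gives invariance for cups as well as caps. In (I3), the modules $\cB_x$ at the
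four corners are identified with each other. Each of the two paths acts by the
product of the same commuting maps, one for each cap it contains.

For (I4), translate the configuration to a point $p\in C$ as in Step
\ref{st:extend}. This is allowed by the invariance under (I1) and (I2). After
applying an element of $W_p$, we may assume that the sector lies in $C$ near
$p$. Both paths now run from a cell $P_Y$ to the cell obtained by a slide from
$i$ to $j$. The path across the sector is $u_ic_j$, which acts on $Be_Y$ by
$e_j$. The path along the boundary is homotopic to $s_{Y,j}$, as in Step
\ref{st:rels}. By Lemma \ref{lm:push}, it also acts by $e_j$.

Relations (K1)--(K3) follow from (a), since $\cE_x$ lies in the image of
$e_\a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iso}]
The fiber of $\cE$ over $P_\emptyset$ is $B$. By Step \ref{st:functor}, each
$\tau\in\KT(M)$ acts on it by right multiplication with an element $\psi(\tau)$
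of $B$. The map $\psi$ is a homomorphism with $\psi(G_i)=g_i$ and
$\psi(E_i)=e_i$. So $\psi\circ\varphi$ is the identity. By Step \ref{st:onto},
$\varphi$ is an isomorphism.

For each morphism $\tau$ from $P_Y$ to $P_Z$, we have
$$u_Y(c_Y\tau u_Z)c_Z=\delta^{|Y|+|Z|}\tau.$$
Hence $\tau\mapsto c_Y\tau u_Z$ is injective, and each $\tau$ has the form
$u_Y\varphi(b)c_Z$ with $b\in B$. The image of this element is
$\varphi(e_Ybe_Z)$. This proves the second assertion.
\end{proof}

\section{The equigeneric strata}\label{sec:strata}

In this section $M$ is spherical, and we prove Theorem \ref{th:strata}. Fix a
coclique $Y$ of size $k$ and write $F=F_Y$. The group
$$H=N_W(W_Y)/W_Y$$
acts faithfully on $F$. It permutes the walls and preserves their types.

Consider a wall of type $0$, $2$, or $3$, with extra simple root $\b$. The
longest element of the Weyl group of this wall permutes the $\pm\a_i$
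$(i\in Y)$ and sends $\b$ to $-\b$. So it induces an element of $H$, which is
the reflection of $F$ in that wall. We give this reflection the type of the
wall. That $H$ is a reflection group can be read off from Howlett's tables
\cite{How}. The next lemma gives a uniform reason.

\begin{Lm}\label{lm:refl}
The group $H$ is generated by the reflections of types $0$, $2$, and $3$.
\end{Lm}

\begin{proof}
These reflections generate a normal subgroup of $H$. Let $K$ be an open chamber
of this subgroup in the real part of $F$. It suffices to show that each $h\in H$
with $hK=K$ is trivial. As $K$ is convex and $h$ has finite order, $h$ fixes a
point $z\in K$. All walls through $z$ have type $1$.

Let $T$ be the diagram of $\Phi_z$. Slides in $T$ are realized by $W_z$. So, for
each coclique $Z$ obtained from $Y$ by slides in $T$, each node of $T$ outside
$Z$ has exactly one neighbor in $Z$. Let $j$ be a node of $T$ outside $Y$, let
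$i$ be its neighbor in $Y$, and let $Z$ be obtained by the slide from $i$ to
$j$. Since $T$ has no triangles, a second neighbor of $i$ would have no neighbor
in $Z$, and a second neighbor of $j$ would have two. Hence $\{i,j\}$ is a
component of $T$.

Thus each component of $T$ has type $\A_1$ or $\A_2$ and contains exactly one
node of $Y$. A subgroup of order two in $W(\A_2)$ is its own normalizer, so the
normalizer of $W_Y$ in $W_z$ is $W_Y$. Therefore $h=1$.
\end{proof}

Choose simple reflections for $H$, and let $M_Y$ be the Coxeter diagram on those
of type $0$. These are restrictions to $F$ of reflections of $W$, so $M_Y$ is
simply laced. Reflections of different types are not conjugate. Hence the
product of two simple reflections of different types has even order. Sending
the simple reflections of types $2$ and $3$ to the identity therefore defines a
retraction, and we obtain
$$H=H'\rtimes W(M_Y),$$
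where $H'$ is generated by all reflections of types $2$ and $3$.

\begin{proof}[Proof of Theorem \ref{th:strata}]
(i). Let $F^\circ$ be the complement in $F$ of the walls of type $0$. It is
connected. By Corollary \ref{cor:local}(i), it is the inverse image of $X_k$
under the proper map $F\to X$. So $F^\circ\to X_k$ is a closed map. Each point
of $X_k$ lies in the image of $F^\circ$ for some $Y$. By Corollary
\ref{cor:local}(ii), this $Y$ is unique up to conjugacy. The finitely many
images are therefore the components of $X_k$.

\smallskip\noindent
(ii). Suppose $z$ and $wz$ both lie in $F^\circ$, where $w\in W$. By Corollary
\ref{cor:local}(ii), we can multiply $w$ by an element of $W_z$ so that it
normalizes $W_Y$. Hence $F^\circ/H$ maps bijectively, and so homeomorphically,
onto the component of $Y$.

By Chevalley's theorem, the ring $\C[F]^{H'}$ is polynomial. Let $\mathfrak m$
be its ideal of elements without constant term. An $H$-stable graded complement
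of $\mathfrak m^2$ in $\mathfrak m$ provides coordinates on $L=F/H'$ in which
$H/H'=W(M_Y)$ acts linearly. This action is faithful. Each reflection of type
$0$ fixes the image of its wall, which is a hypersurface in $L$. So it acts on
$L$ as a reflection.

Write the simple reflections of $W(M_Y)$ on $L$ as
$v\mapsto v-\lambda_a(v)v_a$, with $\lambda_a(v_a)=2$. For distinct
non-adjacent nodes $a,b$ we have $\lambda_a(v_b)=0$. For adjacent nodes we have
$\lambda_a(v_b)\lambda_b(v_a)=1$. As $M_Y$ is a forest, we can rescale so that
$(\lambda_a(v_b))$ is the Cartan matrix of $M_Y$. This matrix is invertible.
Hence $L$ is the direct sum of the reflection representation of $W(M_Y)$ and a
trivial representation $\C^r$.

The stabilizer in $W(M_Y)$ of the image of $z\in F$ is the image of $H_z$. The
group $H_z$ is generated by the reflections of $H$ that fix $z$. So this
stabilizer is trivial if and only if $z\in F^\circ$. We conclude that
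$$F^\circ/H\cong\C^r\times X_0(M_Y).$$
By Deligne's theorem \cite{Del}, the second factor is a $K(\pi,1)$ for $A(M_Y)$.

\smallskip\noindent
(iii). The type of the Coxeter group $H$ is listed in \cite{How,MT}. It is
reproduced in Table \ref{table:strata}, with the nodes numbered as in
\cite{Bou}. It remains to identify the reflections of type $0$.

Let $B_Y$ be the admissible closure of $\{\a_i\mid i\in Y\}$, as in \cite{CFW}.
It is obtained by repeatedly completing three orthogonal roots in a subsystem
$\D_4$ to four. The fourth root is congruent to the sum of the three modulo
$2\Z\Phi$. A positive root $\b$ orthogonal to all $\a_i$ $(i\in Y)$ defines a
wall of type $0$ or $3$. In the second case, $\b\in B_Y$. In the first case,
$\b$ and the $\a_i$ are part of a basis of $\Z\Phi$, so the congruence shows
that $\b\notin B_Y$. By \cite[Section 3]{CFW}, it is then orthogonal to $B_Y$.

So the reflections of type $0$ are those with roots in $B_Y^\perp$. This system
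is listed in \cite[Table 3]{CW}. In each line of our table, the number of its
reflections determines, up to a diagram automorphism, which conjugacy classes of
$H$ they fill. This gives the column $M_Y$, which agrees with \cite[Table 3]{CW}.
\end{proof}

\begin{table}[ht]
\begin{tabular}{|cc|cccc|}
\hline
$M$&$Y$&$H$&$B_Y^\perp$&$M_Y$&$r$\\
\hline
$\E_6$&$6$&$\A_5$&$\A_5$&$\A_5$&$0$\\
$\E_6$&$4,6$&$\BB_3$&$\A_3$&$\A_2$&$2$\\
$\E_6$&$2,3,6$&$\A_1\A_2$&$\emptyset$&$\emptyset$&$3$\\
\hline
$\E_7$&$7$&$\D_6$&$\D_6$&$\D_6$&$0$\\
$\E_7$&$5,7$&$\A_1\BB_4$&$\A_1\D_4$&$\A_1\A_3$&$1$\\
$\E_7$&$2,5,7$&$\FF_4$&$\D_4$&$\A_2$&$2$\\
$\E_7$&$2,3,7$&$\A_1\BB_3$&$\A_1^3$&$\A_1$&$3$\\
$\E_7$&$2,3,5,7$&$\BB_3$&$\emptyset$&$\emptyset$&$3$\\
\hline
$\E_8$&$8$&$\E_7$&$\E_7$&$\E_7$&$0$\\
$\E_8$&$6,8$&$\BB_6$&$\D_6$&$\A_5$&$1$\\
$\E_8$&$2,3,8$&$\A_1\FF_4$&$\D_4$&$\A_2$&$3$\\
$\E_8$&$2,3,5,8$&$\BB_4$&$\emptyset$&$\emptyset$&$4$\\
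\hline
\end{tabular}
\smallskip
\caption{The components $\C^r\times X_0(M_Y)$ of the strata of positive depth}
\label{table:strata}
\end{table}

\section{Conclusion}\label{sec:conclusion}

It remains to prove Proposition \ref{prop:framing} and Corollary
\ref{cor:kauffman}.

\begin{proof}[Proof of Proposition \ref{prop:framing}]
Here $M$ is arbitrary. Let $z\in F_Y$ have depth $k=|Y|$. By Corollary
\ref{cor:local}, a neighborhood of $[z]$ in $X_k$ is the quotient of a ball in
$F_Y$ by $N_{W_z}(W_Y)/W_Y$. By Lemma \ref{lm:refl}, applied to $\Phi_z$, this
is a reflection group. So these charts make $X_k$ a complex manifold.

The complement of $X_k^{\A}$ is an analytic subset of this manifold. Its
components of codimension one are the images of the walls of type $3$. These
walls are mirrors, so the elementary paths of type $3$ are meridians around
them. A homotopy in general position meets the complement of $X_k^{\A}$ only in
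finitely many general points of these components. Each such point changes a
level path by a conjugate of an elementary path of type $3$ or of its inverse.

For an elementary path $s$ of type $3$ at $P_Y$, Lemma \ref{lm:push} gives
$$c_Ysu_Y=\varphi(e_Ys^+)=l^{-1}c_Yu_Y.$$
By Theorem \ref{th:iso}, it follows that $s=l^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kauffman}]
By Lemma \ref{lm:generate}, we may assume $x\in P_Y$, where $Y$ is a coclique
of largest size. The element $\hat e=\delta^{-|Y|}e_Y$ is idempotent. By Theorem
\ref{th:iso}, we must show that $Q=\hat e\,\BMW(M)\,\hat e$ is free with basis
$\hat e$.

By \cite[Theorem 1.1(i)]{CW}, the algebra $\BMW(M)$ is free of finite rank over
the domain $R$. So its direct summand $Q$ is projective of constant rank. This
rank can be computed at $l=1$, $m=0$, where $\BMW(M)$ becomes the Brauer algebra
$\Br(M)$. By \cite[Proposition 4.9]{CFW}, a monomial $a$ of $\Br(M)$ is
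determined, up to a power of $\delta$, by two admissible sets $a\emptyset$ and
$\emptyset a$ and by an element of a Weyl group attached to their orbit. If $a$
begins and ends with $e_Y$, then both sets contain $B_Y$. By the classification
of admissible sets in \cite[Table 3]{CFW}, the set $B_Y$ has the largest
possible size and its Weyl group is trivial. So $a$ is $e_Y$ times a power of
$\delta$, and $Q$ has rank one.

Over each residue field of $R$, the algebra $Q$ is thus one-dimensional, and so
is spanned by its identity element $\hat e$. By Nakayama's lemma, the map
$R\to Q$ sending $1$ to $\hat e$ is an isomorphism.
\end{proof}

For $M=\A_{2k-1}$, a point of maximal depth is an empty slice. The tangles of
Corollary \ref{cor:kauffman} are then ordinary framed links, and the scalar is
their Kauffman polynomial.

\begin{Remark}\label{rm:wajnryb}
For $\E_n$, a tangle cannot be replaced by the topological type of its family of
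curves. Wajnryb \cite{Waj} found a nontrivial element of $A(\E_6)$ that acts
trivially, up to isotopy, on the Milnor fiber. On the other hand, $A(\E_6)$
embeds in the group of units of $\BMW(\E_6)$, because the faithful
representation of \cite{CWlin,Dig} comes from this algebra by \cite{CGW}. So
there is a braid of type $\E_6$ whose family of curves is topologically trivial,
but which differs from $1$ in $\KT(\E_6)$. This is why isotopy has been defined
inside the space $X$ of algebraic curves.
\end{Remark}

\begin{Remark}
Theorem \ref{th:main} holds for diagrams of infinite type, but it does not give
a basis of $\BMW(M)$ for them. We have not decided whether these algebras are
always free over $R$, or whether the Artin group always embeds in them.
\end{Remark}

\end{document}
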